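\documentclass[letterpaper,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amssymb}
\title[Growth of canonical reduction systems]{The optimal growth rate of canonical reduction systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{thm}{section}
\numberwithin{equation}{section}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\hull}{hull}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\mY}{\mathcal{Y}}
\newcommand{\del}{\partial}
\newcommand{\yt}{\widetilde}
\newcommand{\eps}{\epsilon}

\begin{document}

\begin{abstract}
Koberda and Mangahas showed that the canonical reduction system of a mapping class of word length $n$ has length at most $C^n$. For the standard generators their $C$ is exponential in the square of the genus. We study the best possible base. For braids on any number of strands, and in genus two, it is exactly the square root of the golden ratio. For the Humphries generators it is at most $2\sqrt2$ in every genus. For an arbitrary generating set on a closed surface of genus $g$ it lies between $\rho^{1/2}$ and $\rho^{g/2}$, where $\rho$ is the largest rate at which words stretch curves, and the exponent $g/2$ is optimal.
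\end{abstract}

\maketitle

\section{Introduction}

In this paper we estimate, and in some cases determine, the exponential rate at which the \emph{canonical reduction system} $\sigma(f)$ of a mapping class can grow with the word length of $f$. Let $S$ be a surface of genus $g$ with $p$ punctures, and let $X$ be a finite generating set of $\Mod(S)$, with word length $\ell_X$. The length $\ell$ of a system of curves is its intersection number with a fixed filling system $\mu$. Koberda and Mangahas \cite[Theorem 1.1]{KM} proved that the curves of $\sigma(f)$ have length at most $C^{\ell_X(f)}$ for some $C$. Put
\[
C(X)=\limsup_{n\to\infty}\ \max_{\ell_X(f)\le n}\ell(\sigma(f))^{1/n},
\qquad
\rho(X)=\lim_{n\to\infty}\ \max_{\ell_X(w)\le n}\ell(w\mu)^{1/n}.
\]
Thus $C(X)$ is the infimum of the bases $C$ for which a bound $\ell(\sigma(f))\le A\cdot C^{\ell_X(f)}$ holds, and $\rho(X)$ is the largest rate at which words stretch curves. Neither depends on $\mu$. Our first theorem compares them.

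\begin{thm}\label{t:general}
Let $k=\max\{g,\lfloor|\chi(S)|/2\rfloor\}$. Every finite generating set $X$ of $\Mod(S)$ satisfies
\[\rho(X)^{1/2}\le C(X)\le\rho(X)^{k/2}.\]
If $S$ is closed then $k=g$, and no exponent smaller than $g/2$ is valid for all $X$.
\end{thm}

The exponent $g/2$ is approached by generating sets in which a single letter acts on many disjoint subsurfaces. The Artin generators allow no such gain. Write $\phi=(1+\sqrt5)/2$.

\begin{thm}[Golden Ratio Bound]\label{t:golden}
Let $X$ be the Artin generators for a sphere with $p\ge4$ punctures, or the Humphries generators for a closed surface of genus two. Then
\[\max_{\ell_X(f)\le n}\ell(\sigma(f))=\phi^{\,n/2+o(n)},\]
so that $C(X)=\sqrt\phi=1.272\ldots$. The same holds in the braid group on any number $m\ge3$ of strands.
\end{thm}

For all remaining surfaces we obtain a base independent of the topology.

\begin{thm}[Genus-Free Bound]\label{t:uniform}
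Suppose $g\ge1$. If $p\le1$ and $X$ is the Humphries generating set, then
\[\sqrt\phi\le C(X)\le2\sqrt2.\]
If $p\ge2$ and $X$ is the Labru\`ere--Paris set of twists and half-twists, then $\sqrt\phi\le C(X)\le32$.
\end{thm}

For comparison, the explicit bases in \cite[Proposition 1.4]{KM} are $2^{217\chi(S)^2}$ for the Humphries generators and $3^{217\chi(S)^2}$ for a set of twists and half-twists when $p\ge2$. An exponential bound also follows from Tao's work on conjugators \cite{Tao}, and Bell gave another proof by linear programming \cite{Bell}. In both cases the base depends on the surface. The quantity $\log\rho(X)$ is a form of the topological entropy per generator studied by Finn and Thiffeault \cite{FT} and by Boyland and Harrington \cite{BH}. The equality $\rho=\phi$ for the Artin generators is essentially contained in \cite{FT}.

The square roots come from a simple picture. Repeating a word for $f$ gives an $f$-invariant path of markings. Whatever separates this path from $\sigma(f)$ must be crossed twice in each period, once in each direction. The difficulty is that crossings which have to be made one after another on the way to $\sigma(f)$ may be made by the path simultaneously, in disjoint subsurfaces. A similar difficulty arises in the counting theorems of Dowdall and Masur \cite{DM}. Theorem \ref{t:tool} shows that nothing else goes wrong, and the results above follow by bounding how much a word can stretch several disjoint subsurfaces at once.

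Two things are left open. We expect that $C(X)=\sqrt\phi$ for the Humphries generators in every genus, but we have not proved this for $g\ge3$. Also, our results concern the base only. We do not estimate the subexponential factors, which depend on $S$, so they do not replace the fully explicit bound of \cite{KM} for short words.

\section{Background}\label{s:back}

Throughout, $S$ is oriented and has complexity $\xi=3g-3+p\ge1$. Curves are simple, essential and nonperipheral. Constants implied by $O(\cdot)$ depend only on $S$, $X$ and the choices fixed along with them. Any further dependence is shown by a subscript.

\subsection{Markings and subsurfaces}\label{s:sub}
A \emph{domain} is an isotopy class of connected essential subsurfaces other than a pair of pants; annuli and $S$ itself are allowed. We write $V\subset W$ if $V$ is nested in $W$, and $V\perp W$ if $V$ and $W$ are distinct and disjoint. An annulus about a boundary curve of a non-annular $W$ counts as disjoint from $W$. Domains that are neither nested nor disjoint \emph{overlap}. A pairwise disjoint family has at most $\xi$ members. A pairwise disjoint family of homeomorphic non-annular domains has at most $k$ members, since its members are one-holed tori or have Euler characteristic at most $-2$.

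Call a finite family of domains \emph{connected} if the relation ``not disjoint'' makes it a connected graph. Such a family \emph{fills} a domain $Y$, the smallest in which all its members are nested. A domain disjoint from every member is disjoint from $Y$. Each member belongs to a connected subfamily of size at most $\xi+1$ that still fills $Y$: add members one at a time, each raising the complexity of the filled domain.

Let $(\mM,d)$ be the graph of complete clean markings \cite{MM2}. We take $\mu\in\mM$. Let $\pi_V$ be the projection to the curve graph $\mC(V)$, and $d_V$ the resulting distance. A multicurve \emph{cuts} $V$ if its projection is nonempty. Write $[x,y]_V$ for a geodesic from $\pi_V(x)$ to $\pi_V(y)$, and $\hull_V(A)$ for the union of these over $x,y\in A$. The following hold for some constant $B$.

\begin{itemize}
\item[(S1)] The graphs $\mC(V)$ are uniformly hyperbolic, the maps $\pi_V$ are uniformly coarsely Lipschitz on $\mM$, and multicurves have projections of bounded diameter \cite{MM1,MM2}.
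\item[(S2)] If $V$ and $W$ overlap, then $\min\{d_V(x,\del W),d_W(x,\del V)\}\le B$ for all $x\in\mM$ \cite{Beh}.
\item[(S3)] If $V\not\perp W$, $W\not\subset V$ and $d_V(x,y)>B$, then $\pi_W(\del V)$ lies within $B$ of $[x,y]_W$. This combines (S2) with the bounded geodesic image theorem \cite{MM2}.
\item[(S4)] For every large $T$, the distance $d(x,y)$ agrees with $\sum_V[d_V(x,y)]_T$ up to multiplicative and additive errors depending on $T$. Here $[t]_T$ is $t$ if $t\ge T$ and $0$ otherwise \cite{MM2}.
\item[(S5)] Given $x\in\mM$ and a nonempty $A\subset\mM$, there is a marking whose projection to every $\mC(V)$ lies within $B$ of a point of $\hull_V(A)$ nearest to $\pi_V(x)$. The constant does not depend on $A$ \cite[Lemmas 5.5 and 6.2]{BHS}. We call this marking the \emph{gate} of $x$ on $A$.
\end{itemize}

\subsection{Intersection numbers}
If $y$ is a marking then $i(x,z)=O(i(x,y)\,i(y,z))$ for all systems of curves $x,z$, because $y$ cuts $S$ into disks and once-punctured disks. So
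\[\delta(x,y)=\log i(x,y)\]
satisfies the triangle inequality on $\mM$ up to $O(1)$, and $\delta(x,y)=O(1+d(x,y))$. In particular the limit defining $\rho(X)$ exists.

For a marking $x$ and a multicurve $\omega$, there is a marking $x^\omega$ whose base contains $\omega$ and which satisfies $d_W(x,x^\omega)=O(1)$ whenever $\omega$ does not cut $W$ \cite{BKMM}. For a non-annular domain $Y$, let $x|_Y$ be the marking of $Y$ contained in $x^{\del Y}$, and set
\[\delta_Y(x,y)=\log i(x|_Y,y|_Y),\qquad \Delta_Y(x)=d(x,x^{\del Y}).\]
The function $\delta_Y$ also satisfies the triangle inequality up to $O(1)$. By (S4), applied in $Y$ and in $S$,
\begin{equation}\label{e:formula}
\delta_Y(x,y)=O\Big(1+\sum_{W\subset Y}[d_W(x,y)]_T\Big),\qquad
d(x,x^\omega)=O\Big(1+\sum_{\omega\text{ cuts }W}[d_W(x,\omega)]_T\Big).
\end{equation}
Hence $\delta_Y(x,y)=O(1+d(x,y))$ and $\Delta_Y(y)=O(1+\Delta_Y(x)+d(x,y))$. For any system of curves $\nu$ we have
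\begin{equation}\label{e:near}
i(x^{\del Y},\nu)\le e^{O(1+\Delta_Y(x))}\,i(x,\nu).
\end{equation}
It follows that $i(x,x|_Y)$ and $i(x,\del Y)$ are at most $e^{O(1+\Delta_Y(x))}$, and that
\begin{equation}\label{e:mono}
\delta_Y(x,y)\le\delta(x,y)+O(1+\Delta_Y(x)+\Delta_Y(y)).
\end{equation}

Finally, if the bases of $x$ and $y$ both contain $\omega$, then
\begin{equation}\label{e:product}
\delta(x,y)\le\max_Y\delta_Y(x,y)+O\big(\log(2+d(x,y))\big),
\end{equation}
where $Y$ runs over the components of $S\setminus\omega$ that are not pants, and an empty maximum is $0$. Indeed, up to $O(1)$ the functions $\delta$ and $\delta_Y$ are the Teichm\"uller distances between the corresponding thick points \cite[\S2]{CR}. By Minsky's product regions theorem \cite{Min}, the distance in $S$ is, up to $O(1)$, the largest of the distances in the components and in the annuli about $\omega$. The annular distances are logarithmic in the twisting, which is $O(1+d(x,y))$.

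\subsection{Canonical reduction systems}\label{s:crs}
The multicurve $\sigma(f)$ consists of the $f$-periodic curves that cross no $f$-periodic curve \cite{BLM,Iv}. A power of $f$, with exponent depending only on $S$, acts on each component of $S\setminus\sigma(f)$ trivially or as a pseudo-Anosov. For $\alpha\in\sigma(f)$, let $W_\alpha$ be a pseudo-Anosov component adjacent to $\alpha$ if there is one, and the annulus about $\alpha$ otherwise. The power translates $\mC(W_\alpha)$ at a definite rate; see \cite{MM1} and \cite[\S2.5]{Man}. So there is $N=N(S)$ such that
\begin{equation}\label{e:translate}
d_{W_\alpha}(x,f^Nx)>B\quad\text{for all }x\in\mM.
\end{equation}

\subsection{Artin, Humphries and Labru\`ere--Paris generators}\label{s:gens}
On a sphere with $p$ punctures, fix an embedded chain $\mE$ of $p-1$ arcs passing through all the punctures. The \emph{Artin generators} $\sigma_1,\dots,\sigma_{p-1}$ are the half-twists about these arcs.

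For $g\ge1$ and $p\le1$, the \emph{Humphries generators} are the Dehn twists about a chain of curves $c_1,\dots,c_{2g}$ and, when $g\ge2$, a curve $c_0$ that meets $c_4$ once and misses the rest \cite{FM}.

For $g\geq1$ and $p\ge2$, the \emph{Labru\`ere--Paris generators} \cite[Corollary 2.11]{LP} are these twists together with two additions. The first is the twist about a curve $c_1'$ that cobounds with $c_1$ an annulus containing one puncture $P_1$. The second is the set of half-twists along a chain of arcs through the punctures $P_1,\dots,P_p$. The first arc crosses $c_1'$ once, and the chain otherwise avoids all the curves.

Each of these sets contains $\sigma_1,\sigma_2$ or $T_{c_1},T_{c_2}$. The elements $\sigma_1\sigma_2^{-1}$ and $T_{c_1}T_{c_2}^{-1}$ act on a subsurface as pseudo-Anosovs of dilatation $\phi^2$. So $\rho(X)\ge\phi$ in all three cases.

\section{The main technical tool}\label{s:tool}

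Suppose that $\sigma=\sigma(f)$ is nonempty and $\ell_X(f)\le n$. Write $f$ as a word of exactly $n$ letters from $X\cup X^{-1}\cup\{1\}$. Let $w_t$ be its prefix of length $t$, extend to all $t\in\bZ$ by $w_{t+n}=fw_t$, and put $\mu_t=w_t\mu$. All intervals below have integer endpoints. For $I=[t,t']$, write $|I|=t'-t$ and
\[\delta_Y(I)=\delta_Y(\mu_t,\mu_{t'}),\qquad\Delta_Y(I)=\Delta_Y(\mu_t)+\Delta_Y(\mu_{t'}).\]

\begin{thm}\label{t:tool}
Let $M\ge2\xi+1$ be an integer, and suppose that $M^{M+1}$ divides $n$. There is a list of $O_M(1)$ pairs $(Y,I)$, with $Y$ a non-annular domain and $I$ an interval of length less than $n$, such that:
\begin{itemize}
\item[(a)] $2\log\ell(\sigma)\le\sum\delta_Y(I)+O(n/M)+O_M(\log n)$;
\item[(b)] $\sum\Delta_Y(I)=O(n/M)$;
\item[(c)] if $(Y,I)$ and $(Y',I')$ are different entries and $I$ meets $I'+mn$, then $Y\perp f^mY'$;
\item[(d)] $\sum|I|\le kn+O(n/M)$.
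\end{itemize}
\end{thm}

The divisibility assumption is harmless, since it can be met by increasing $n$ by $O_M(1)$.

\subsection{Proof of the inequalities in Theorem \ref{t:general} using Theorem \ref{t:tool}}
For a curve $\gamma$ of $\mu$, the conjugate $wT_\gamma w^{-1}$ has word length at most $2\ell_X(w)+O(1)$, and its canonical reduction system is $w\gamma$. Therefore
\begin{equation}\label{e:lower}
\liminf_{n\to\infty}\ \max_{\ell_X(f)\le n}\ell(\sigma(f))^{1/n}\ge\rho(X)^{1/2}.
\end{equation}
For the upper bound fix $\rho'>\rho(X)$. By \eqref{e:mono}, $\delta_Y(I)\le|I|\log\rho'+O(\Delta_Y(I))+O_{\rho'}(1)$. Then (a), (b) and (d) give
\[2\log\ell(\sigma)\le(kn+O(n/M))\log\rho'+O(n/M)+O_{M,\rho'}(\log n).\]
Let $n\to\infty$, then $M\to\infty$, then $\rho'\to\rho(X)$. The optimality of the exponent is proved in Section \ref{s:sharp}.\qed

\subsection{A criterion for better bounds}
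Theorems \ref{t:golden} and \ref{t:uniform} use (c) in place of (d).

\begin{cor}\label{c:criterion}
Let $\Lambda\ge1$. Suppose that a real number $\Theta_Y(P)$ is assigned to each non-annular domain $Y$ and each finite path $P$ in the Cayley graph, with the following properties.
\begin{itemize}
\item[(i)] $\Theta_{wY}(wP)=\Theta_Y(P)$ for all $w\in\Mod(S)$, and $\Theta_Y$ is subadditive under concatenation.
\item[(ii)] $\sum_j\Theta_{Y_j}(P)\le|P|\log\Lambda+O(1)$ whenever the $Y_j$ are pairwise disjoint.
\item[(iii)] If $P$ runs from $w$ to $w'$, then $\delta_Y(w\mu,w'\mu)\le\Theta_Y(P)+O(1+\Delta_Y(w\mu)+\Delta_Y(w'\mu))$.
\end{itemize}
Then $C(X)\le\sqrt\Lambda$.
\end{cor}

\begin{proof}
Identify an interval $I$ with the path $(w_t)_{t\in I}$. By (a), (b) and (iii),
\[2\log\ell(\sigma)\le\sum\Theta_Y(I)+O(n/M)+O_M(\log n).\]
Cut the intervals of the list at every integer that is congruent modulo $n$ to $0$ or to an endpoint of one of them. This gives $O_M(1)$ pieces. Translate each piece into $[0,n]$, and translate its domain by the corresponding power of $f$. Two translated pieces either coincide or have disjoint interiors. Those that coincide carry pairwise disjoint domains, by (c). So (i) and (ii) give $\sum\Theta_Y(I)\le n\log\Lambda+O_M(1)$. Let $n\to\infty$ and then $M\to\infty$.
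\end{proof}

\subsection{Proof of Theorem \ref{t:tool}}
Fix a constant $D$ that is large compared with $B$ and the constants in (S1). Say that a domain $V$ \emph{separates} two sets of markings if their hulls in $\mC(V)$ are at distance at least $D$. The following observation is familiar from the coarse median geometry of $\Mod(S)$; compare \cite{Bow}.

\begin{lemma}\label{l:square}
If $V$ separates $\{x,y\}$ from $\{x',y'\}$, and $W$ separates $\{x,x'\}$ from $\{y,y'\}$, then $V\perp W$.
\end{lemma}

\begin{proof}
Quadrilaterals in $\mC(V)$ are thin, so $V\ne W$. If $V\not\perp W$, we may assume by symmetry that $V\not\subset W$. Both $d_W(x,y)$ and $d_W(x',y')$ exceed $B$. By (S3), $\pi_V(\del W)$ is within $B$ of both $[x,y]_V$ and $[x',y']_V$. This contradicts the choice of $D$.
\end{proof}

\subsection*{A path to the reduction system}
Let $o=\mu^\sigma$ and $\mO=\{f^mo:m\in\bZ\}$. If $\sigma$ cuts $V$, then all of $\mO$ projects within $O(1)$ of $\pi_V(\sigma)$. Otherwise $d_V(o,\mu)=O(1)$.

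Let $\eta_V(x)$ be the Gromov product of $\pi_V(x)$ and $\pi_V(\mu)$ based at $\pi_V(o)$. Up to $O(1)$, this is the distance from $\pi_V(o)$ to the point of $[o,\mu]_V$ nearest to $\pi_V(x)$. For integers $r\ge0$ define
\[h_V(r)=\max_{I\ni0,\ |I|=r}\ \min_{t\in I}\ \eta_V(\mu_t).\]
Then $0\le h_V(r)-h_V(r+1)=O(1)$.

\begin{lemma}\label{l:path}
There are markings $z_r$ such that, for every $V$, the projection $\pi_V(z_r)$ is within $O(1)$ of the point of $[o,\mu]_V$ at distance $h_V(r)$ from $o$. With $R=\max\{N,\xi\}$, the distances $d(z_0,\mu)$, $d(z_r,z_{r+1})$ and $d(z_{Rn},o)$ are all $O(1)$.
\end{lemma}

\begin{proof}
For an interval $I\ni0$, let $q_I$ be the gate of $o$ on $\{\mu_t:t\in I\}$. It projects within $O(1)$ of the point of $[o,\mu]_V$ at distance $\min_{t\in I}\eta_V(\mu_t)$ from $o$. Let $z_r$ be the gate of $\mu$ on $\{q_I:|I|=r\}$. This has the required projections, and the first two distance bounds follow from (S4).

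For the third it suffices to bound $h_V(Rn)$ uniformly. Suppose that $\eta_V(\mu_t)\ge H$ throughout an interval $I$ of length $Rn$, where $H$ is large. Then $\sigma$ cuts $V$, and $\hull_V\{\mu_t:t\in I\}$ is at distance at least $H-O(1)$ from $\sigma$. Let $t$ be the left endpoint of $I$.

Suppose first that $V$ is $f$-periodic. Then $\del V$ does not cross $\sigma$, so $V$ is non-annular and some $\alpha\in\sigma$ is nonperipheral in $V$. Nor does $\del V$ cut $W_\alpha$, so $W_\alpha\subsetneq V$. By \eqref{e:translate} and (S3), the geodesic $[\mu_t,\mu_{t+Nn}]_V$ passes within $O(1)$ of $\alpha$. This is a contradiction.

Now suppose that $V$ is not periodic. For $0\le j\le\xi$ we have
\[d_{f^{-j}V}(\sigma,\mu_t)=d_V(\sigma,\mu_{t+jn})\ge H-O(1).\]
These $\xi+1$ domains are distinct and homeomorphic, so two of them overlap. Call them $V_1$ and $V_2=\psi V_1$, where $\psi$ is a power of $f$. By (S2) applied to $o$, we may number them so that $d_{V_2}(\sigma,\del V_1)=O(1)$. By (S2) again, every marking $y$ with $d_{V_2}(\sigma,y)\ge H/2$ has $d_{V_1}(y,\del V_2)\le B$. One such marking is $\mu_t$, so every such $y$ has $d_{V_1}(\sigma,y)\ge H-O(1)$.

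Let $\Omega=\{y\in\mM:d_{V_1}(\sigma,y)\ge H/2\}$. We have shown that if $y\in\Omega$, then $\psi y$ and all its neighbors lie in $\Omega$. The markings whose base contains $\sigma$ form a $\psi$-invariant set $Q$ disjoint from $\Omega$. Choose $y\in\Omega$ nearest to $Q$. Then $\psi y$ is equally near, so one of its neighbors is a point of $\Omega$ nearer still. This is again a contradiction.
\end{proof}

\subsection*{Components of an interval}
Fix $K$ large compared with $D$ and with all the constants so far. For $0\le r<s\le Rn$ let
\[\mV[r,s]=\{V:h_V(r)-h_V(s)\ge K\}.\]
This set is finite by (S4). Its maximal connected subfamilies fill pairwise disjoint domains, which we call the \emph{components} of $[r,s]$. Let $c[r,s]\le\xi$ be the sum of the complexities of the non-annular components. If $J'\subset J$ then $\mV(J')\subset\mV(J)$, so each component of $J'$ is nested in a component of $J$. Hence $c(J')\le c(J)$, and equality forces $J'$ and $J$ to have the same non-annular components.

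\begin{lemma}\label{l:components}
Let $\omega$ be the union of the boundaries of the components of $[r,s]$. If $\omega$ cuts $W$, then $d_W(z_r,\omega)$ and $d_W(z_s,\omega)$ are $O(1)$. Moreover
\[\delta(z_r,z_s)\le\max_Y\delta_Y(z_r,z_s)+O(\log n),\]
where $Y$ runs over the non-annular components of $[r,s]$.
\end{lemma}

\begin{proof}
If $\omega$ cuts $W$ then $W\notin\mV[r,s]$, so $[z_r,z_s]_W$ has length $O(1)$. Some component $Y$ has $\del Y$ cutting $W$. So some $V\in\mV[r,s]$ nested in $Y$ satisfies $V\not\perp W$ and $W\not\subset V$. By (S3), $\pi_W(\del V)$ lies near $[z_r,z_s]_W$. Since $\del V$ does not cross $\omega$, the first claim follows.

By \eqref{e:formula}, $z_r$ and $z_s$ are within $O(1)$ of $z_r^\omega$ and $z_s^\omega$. A piece $Y$ of $S\setminus\omega$ that is not a component of $[r,s]$ contains no member of $\mV[r,s]$, so it has $\delta_Y(z_r,z_s)=O(1)$. Now apply \eqref{e:product}.
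\end{proof}

\subsection*{Excursions}
Fix an integer $u\ge1$, to be chosen below. Say that $V$ has an \emph{excursion} along $[a,b]$ if there are $a^*\in[a-u,a)$ and $b^*\in(b,b+u]$ such that $V$ separates $\{\mu_t:a\le t\le b\}$ from $\{\mu_{a^*},\mu_{b^*}\}\cup\mO$. In that case $f^mV$ has an excursion along $[a,b]+mn$. If $V$ and $W$ have excursions along $[a,b]$ and $[c,d]$, then
\begin{equation}\label{e:cross}
a+u\le c\le b\le d-u\quad\Longrightarrow\quad V\perp W.
\end{equation}
Indeed, $V$ separates $\{\mu_c,\mu_{c^*}\}$ from $\{\mu_{b^*},o\}$, while $W$ separates $\{\mu_c,\mu_{b^*}\}$ from $\{\mu_{c^*},o\}$, so Lemma \ref{l:square} applies.

For $V\in\mV[r,r+u]$, choose an interval $[a,b]\ni0$ of length $r$ that realizes $h_V(r)$, and call it the \emph{core} of $V$. The intervals $[a-u,b]$ and $[a,b+u]$ have length $r+u$. So there are $a^*\in[a-u,a)$ and $b^*\in(b,b+u]$ with $\eta_V(\mu_{a^*}),\eta_V(\mu_{b^*})\le h_V(r+u)$. Since $K$ is large,
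\begin{equation}\label{e:sep}
V\text{ separates }\{\mu_t:a\le t\le b\}\cup\{z_r\}\text{ from }\{\mu_{a^*},\mu_{b^*},z_{r+u}\}\cup\mO.
\end{equation}
In particular $V$ has an excursion along its core.

Say that $Y$ is \emph{active} along $[a,b]$ if it is filled by a connected family of domains, each with an excursion along an interval whose endpoints are within $\xi u$ of $a$ and $b$. Put $\kappa=(2\xi+1)u$. If $Y$ and $Y'$ are active along $[a,b]$ and $[c,d]$, then \eqref{e:cross} gives
\begin{equation}\label{e:Cross}
c-a\ge\kappa,\quad b-c\ge\kappa,\quad d-b\ge\kappa\quad\Longrightarrow\quad Y\perp Y'.
\end{equation}

\begin{lemma}\label{l:shadow}
Let $Y$ be a non-annular component of $[r,r+u]$, and let $[a,b]$ be the core of some $V\in\mV[r,r+u]$ nested in $Y$. Then $Y$ is active along $[a,b]$. For $t\in\{a,b\}$, both $\Delta_Y(\mu_t)$ and $\delta_Y(\mu_t,z_r)$ are $O(u)$.
\end{lemma}

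\begin{proof}
Extend $V$ to a connected family $\{V_j\}\subset\mV[r,r+u]$ of size at most $\xi+1$ that fills $Y$. The cores $[a_j,b_j]$ all contain $0$ and have length $r$. By \eqref{e:cross}, the cores of two non-disjoint members differ by a translation of less than $u$. So $|a_j-a|=|b_j-b|\le\xi u$, and $Y$ is active along $[a,b]$.

We treat $t=b$; the other case is symmetric. Suppose that $W\not\perp Y$, so that $W\not\perp V_j$ for some $j$. By \eqref{e:sep}, $V_j$ separates $\{\mu_{b_j},z_r\}$ from $\{\mu_{b_j^*},z_{r+u}\}$. By Lemma \ref{l:square}, $W$ does not separate $\{\mu_{b_j},\mu_{b_j^*}\}$ from $\{z_r,z_{r+u}\}$. Hence
\[d_W(\mu_b,z_r)\le d_W(\mu_b,\mu_{b_j})+d_W(\mu_{b_j},\mu_{b_j^*})+d_W(z_r,z_{r+u})+O(1).\]
As $j$ varies, boundedly many pairs of markings appear on the right, and each pair is at distance $O(u)$ in $\mM$. So (S4) gives $\sum_{W\not\perp Y}[d_W(\mu_b,z_r)]_T=O(u)$ for a large fixed $T$. This sum includes every $W$ nested in $Y$ and every $W$ cut by $\del Y$. For the latter, $d_W(z_r,\del Y)=O(1)$ by Lemma \ref{l:components}. Both bounds now follow from \eqref{e:formula}.
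\end{proof}

\subsection*{Choosing the scale}
We select $u$ by a pigeonhole argument in the spirit of coarse differentiation; compare \cite{EMR}. For $1\le j\le M+1$, divide $[0,Rn]$ into intervals of length $n/M^j$, and let $\bar c_j$ be the average of $c$ over them. These averages lie in $[0,\xi]$ and do not increase with $j$. So $\bar c_j-\bar c_{j+1}\le\xi/M$ for some $j\le M$. Put $U=n/M^j$ and $u=U/M$, so that $\kappa\le U\le n/M$.

Call the intervals of length $U$ \emph{blocks} and those of length $u$ \emph{cells}. There are $Rn/U=O_M(1)$ blocks, and an error of $O(u)$ in each block amounts to $O(n/M)$ in all. A cell is \emph{full} if it has the same value of $c$ as its block. The proportion of cells that are not full is at most $\xi/M$.

Discard the first three blocks, and every block with fewer than two full cells. In each remaining block let $[r,r+u]$ be the first full cell and $[s,s+u]$ the last. These two cells and the interval $[r,s]$ have the same non-annular components. The intervals $[r,s]$ cover all but $O(n/M)$ of $[0,Rn]$. Since $\sigma$ is part of $o$, Lemmas \ref{l:path} and \ref{l:components} give
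\begin{equation}\label{e:sum}
\log\ell(\sigma)\le\delta(\mu,o)\le\sum\delta_Y(z_r,z_s)+O(n/M)+O_M(\log n).
\end{equation}
Here the sum has one term for each remaining block, and $Y$ is a non-annular component of $[r,s]$ that maximizes $\delta_Y(z_r,z_s)$. Blocks with no such component are discarded.

\subsection*{The list}
Fix a remaining block. Choose $V\in\mV[r,r+u]$ and $V'\in\mV[s,s+u]$, both nested in $Y$, with $V\not\perp V'$. This is possible because the members of $\mV[s,s+u]$ nested in $Y$ fill it. Let $[a,b]$ and $[a',b']$ be their cores. They contain $0$ and have lengths $r$ and $s$, where $3U\le r<s$. By \eqref{e:cross} we have $a-a'>-u$ and $b'-b>-u$. These two numbers sum to $s-r<U$. Lemma \ref{l:shadow}, applied to both cells, gives
\begin{equation}\label{e:twice}
\delta_Y(z_r,z_s)\le\delta_Y(\mu_b,\mu_{b'})+O(u),\qquad\delta_Y(z_r,z_s)\le\delta_Y(\mu_{a'},\mu_a)+O(u).
\end{equation}
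If $b'-b\le2\kappa$ or $a-a'\le2\kappa$, then $\delta_Y(z_r,z_s)=O(u)$, and we discard the block without affecting \eqref{e:sum}. Otherwise both differences lie between $2\kappa$ and $U$, and we add to the list the pairs $(Y,I^+)$ and $(Y,I^-)$, where
\[I^+=[b+\kappa,\,b'-\kappa],\qquad I^-=[a'+\kappa,\,a-\kappa].\]
Property (a) follows from \eqref{e:sum} and \eqref{e:twice}, and (b) follows from Lemma \ref{l:shadow}.

For (d), suppose that $s\ge kn+\kappa$. The domains $f^mY$, for $0\le m\le k$, are active along $[a',b']+mn$. By \eqref{e:Cross} they are pairwise disjoint, which is impossible. So the intervals $[r,s]$ that contribute to the list lie in $[0,kn+\kappa]$. Since $|I^+|+|I^-|\le s-r$, this proves (d).

For (c), mark the data of the two entries with subscripts $1$ and $2$. Translate the second domain by $f^m$, and its times $a,b,a',b'$ by $mn$. There are three cases.

Suppose that $I_1^+$ meets $I_2^+$. The entries come from different blocks, so by symmetry we may assume $s_1\le r_2$. We have $b_1'-b_2\ge\kappa$, and therefore $a_1'-a_2=(b_1'-s_1)-(b_2-r_2)\ge\kappa$. Also
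\[b_2\ge b_2'-U\ge b_1-U\ge b_1'-2U\ge a_1'+U.\]
So \eqref{e:Cross} applies to $[a_2,b_2]$ and $[a_1',b_1']$, and $Y_1\perp Y_2$. The case where $I_1^-$ meets $I_2^-$ is the same with time reversed.

Finally, suppose that $I_1^+$ meets $I_2^-$. Then $\kappa\le b_1'-a_2'\le2U$. The intervals $[a_1',b_1']$ and $[a_2',b_2']$ have length at least $3U$, so $a_2'-a_1'\ge U$ and $b_2'-b_1'\ge U$. Again \eqref{e:Cross} gives $Y_1\perp Y_2$. This completes the proof of Theorem \ref{t:tool}.\qed

\section{The golden ratio bound}\label{s:golden}

In this section we prove Theorem \ref{t:golden}. Let $S$ be a sphere with $p\ge4$ punctures. We begin with the standard Fibonacci estimate; compare \cite{FT}.

\begin{lemma}\label{l:fib}
Let $\nu$ be a system of curves on a punctured sphere. Suppose that a chain of arcs is changed $m$ times, each time by a half-twist, in either direction, about one of its current arcs. Then the largest intersection number of $\nu$ with an arc of the chain grows by a factor of at most $\phi^{m+1}$.
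\end{lemma}

\begin{proof}
A half-twist about an arc moves only the adjacent arcs, and replaces each by its concatenation with that arc. Let $x$ and $y$ be the largest intersection numbers among the odd and the even arcs. A move leaves one of $x,y$ unchanged and makes the other at most $x+y$. As $\phi^2=\phi+1$, it multiplies $\phi\max(x,y)+\min(x,y)$ by at most $\phi$. This quantity lies between $\phi\max(x,y)$ and $\phi^2\max(x,y)$.
\end{proof}

We share out each letter among the subsurfaces by forgetting strands at random. The \emph{holes} of a non-annular domain $Y$ are its own punctures and its complementary disks. There are at least four. The \emph{size} of a hole is the number of punctures it contains.

An edge of the Cayley graph from $w$ to $w\sigma_j^{\pm1}$ changes the chain $w\mE$ by a half-twist about one of its arcs. Let $q$ and $q'$ be the endpoints of this arc. Give the edge \emph{$Y$-weight} $1/(ab)$ if $q$ and $q'$ lie in different holes of $Y$, of sizes $a$ and $b$. Give it $Y$-weight $0$ otherwise. Let $\Theta_Y(P)$ be $\log\phi$ times the total $Y$-weight of $P$.

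\begin{prop}\label{p:artin}
These numbers satisfy the hypotheses of Corollary \ref{c:criterion} with $\Lambda=\phi$.
\end{prop}

\begin{proof}
Property (i) is clear. For (ii), fix an edge and a pairwise disjoint family of domains. The members that give the edge positive weight separate $q$ from $q'$. They can therefore be listed as $Y_1,\dots,Y_r$ in order from $q$ to $q'$. Let $a_j$ and $b_j$ be the sizes of the holes of $Y_j$ containing $q$ and $q'$. The hole of $Y_{j+1}$ containing $q$ contains all but one of the holes of $Y_j$, so $a_{j+1}\ge a_j+2$. Likewise $b_j\ge b_{j+1}+2$. Thus
\[a_jb_j\ge a_j+b_j-1\ge2r-1\ge r,\]
and the weights of the edge sum to at most $1$.

For (iii), choose a set $A$ consisting of one puncture from each hole of $Y$. Let $S_A$ be the sphere obtained by filling in the other punctures. The inclusion of $Y$ in $S_A$ preserves intersection numbers of curves. After its two ends are trimmed, $w\mE$ becomes a chain $\mE_w$ of arcs through the punctures of $S_A$.

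Consider an edge of $P$. If $q$ and $q'$ both lie in $A$, it changes this chain by a half-twist about one of its arcs. If not, it changes the chain only inside a disk containing at most one point of $A$, so the isotopy class is unchanged. Let $m_A$ be the number of edges of the first kind, and put $\nu=w\mu|_Y$ and $\nu'=w'\mu|_Y$. The complement of $\mE_{w'}$ in $S_A$ is a disk, so by Lemma \ref{l:fib}
\[i(\nu,\nu')\le i(\nu,\mE_{w'})\,i(\nu',\mE_{w'})=O\big(\phi^{m_A}\,i(\nu,\mE_w)\,i(\nu',\mE_{w'})\big).\]
Filling in punctures does not increase intersection numbers. So
\[i(\nu,\mE_w)=O(i(\nu,w\mu))\le e^{O(1+\Delta_Y(w\mu))},\]
and similarly for $\nu'$ and $w'$. Hence, for every choice of $A$,
\[\delta_Y(w\mu,w'\mu)\le m_A\log\phi+O(1+\Delta_Y(w\mu)+\Delta_Y(w'\mu)).\]
The average of $m_A$ over all choices of $A$ is the total $Y$-weight of $P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:golden}]
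For the sphere, the upper bound is Proposition \ref{p:artin} with Corollary \ref{c:criterion}. The lower bound is \eqref{e:lower} with $\rho(X)\ge\phi$.

A braid on $m$ strands acts on the sphere with $m+1$ punctures, and its word length there is no larger. This gives the upper bound for braids. The conjugates of $\sigma_1$ by powers of $\sigma_1\sigma_2^{-1}$ give the lower bound.

In genus two, the quotient by the hyperelliptic involution induces a surjection $f\mapsto\bar f$ onto the mapping class group of the six-punctured sphere. It sends the five Humphries generators to the five Artin generators \cite[Chapter 9]{FM}. It also induces an equivariant bijection on curves, which preserves disjointness and changes intersection numbers by a bounded factor. By Section \ref{s:crs}, this bijection carries $\sigma(f)$ to $\sigma(\bar f)$. So the result follows from the case of the sphere.
\end{proof}

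\section{The genus-free bound}\label{s:uniform}

In this section we prove Theorem \ref{t:uniform}. Let $\mY$ be a finite set of nontrivial elements generating $\pi_1(S)$. For each $x\in X\cup X^{-1}$, choose an automorphism $\yt x$ of $\pi_1(S)$ that represents $x$. The \emph{excess} of $x$ is
\[\sum_{y\in\mY}\big(\ell_\mY(\yt x(y))-1\big).\]
It bounds the number of multiplications needed to compute $\yt x(\mY)$ from $\mY\cup\mY^{-1}$.

\begin{prop}\label{p:excess}
If every $x\in X\cup X^{-1}$ has excess at most $E$, then $C(X)\le2^{E/2}$.
\end{prop}

The point is that one multiplication can affect only one member of a disjoint family of subsurfaces. The same count of tripods underlies Delzant's work on splittings of groups \cite{Del}.

\begin{proof}
Fix a hyperbolic metric on $S$, and realize curves and the boundaries of domains by geodesics. For a marking $\nu$ of a non-annular domain $Y$, let $m_Y^\nu(w)$ be the largest number of times that $\nu$ meets one component of $\gamma\cap Y$, as $\gamma$ runs over the curves of $w\mu$. This number is positive and does not depend on the metric. For a path $P$ from $w$ to $w'$, put
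\[\Theta_Y(P)=\sup_\nu\ \log\frac{m_Y^\nu(w')}{m_Y^\nu(w)}.\]
We verify the hypotheses of Corollary \ref{c:criterion} with $\Lambda=2^E$. Finiteness of $\Theta_Y$ is a case of (ii), and (i) is clear.

For (iii), take $\nu=w\mu|_Y$, so that $m_Y^\nu(w)\le i(w\mu,\nu)\le e^{O(1+\Delta_Y(w\mu))}$. The curves of $w'\mu$ meet $Y$ in at most $e^{O(1+\Delta_Y(w'\mu))}$ components. With \eqref{e:near}, this gives $i(w'\mu|_Y,\nu)\le e^{O(1+\Delta_Y(w'\mu))}m_Y^\nu(w')$, and (iii) follows.

For (ii) we may assume $w=1$. Let the $Y_j$ be pairwise disjoint, and let $\nu_j$ be any marking of $Y_j$. Choose a generic point $v\in\bH^2$ very near a fixed point on a lift of $\mu$. For $a\in\pi_1(S)$ and a lift $\yt Y$ of $Y_j$, count the lifts of curves of $\nu_j$ that lie in $\yt Y$ and separate $v$ from $av$. Let $N_j(a)$ be the largest of these counts over all $\yt Y$. Then $N_j(a^{-1})=N_j(a)$ and $N_j(ab)\le N_j(a)+N_j(b)$. We make three observations.

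First, $N_j(y)=O(m_{Y_j}^{\nu_j}(1))$ for $y\in\mY$. Indeed, $\mu$ fills $S$, so $v$ can be joined to $yv$ by following $O(1)$ lifts of embedded subarcs of curves of $\mu$. Each of them meets the convex set $\yt Y$ in a connected set.

Second, for any $a$ and $b$, the inequality $N_j(ab)\le\max\{N_j(a),N_j(b)\}$ holds for all but at most one $j$. To see this, call a lift $\yt Y$ \emph{central} if no two of $v$, $av$, $abv$ lie in the same component of $\bH^2\setminus\yt Y$. The lifts of all the $Y_j$ are disjoint, so at most one of them is central. If $\yt Y$ is not central, then two of the three points are separated by no lift of $\nu_j$ in $\yt Y$. Its count for the pair $v,abv$ is then zero, or equals its count for one of the other two pairs.

Third, if $a$ represents a curve $\gamma$, then each component of $\gamma\cap Y_j$ meets $\nu_j$ at most $2N_j(a)$ times. Suppose $\gamma\subset Y_j$, and let $\yt Y$ contain the axis of $a$. Each $\langle a\rangle$-orbit of lifts of $\nu_j$ crossing the axis has a member that separates $v$ from $av$, which proves the claim in this case. Otherwise, lift the component to a segment of the axis running from one boundary line $L$ of some $\yt Y$ to another, $L'$. Let $l$ be the largest integer for which $a^lv$ lies before $L$. Then $a^{l+2}v$ lies beyond $aL$, and hence beyond $L'$. So every lift of $\nu_j$ crossing the segment separates $a^lv$ from $a^{l+2}v$, and there are at most $N_j(a^2)\le2N_j(a)$ of them.

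Now let $\yt w'$ be the product of the automorphisms along $P$. The set $\yt w'(\mY)$ is computed from $\mY$ by inversions and at most $E|P|$ multiplications. Keep track of the largest value of $N_j$ on the elements computed so far. By the second observation, each multiplication increases this value for at most one $j$, and at most doubles it. Each curve of $w'\mu$ is represented by a word of length $O(1)$ in $\yt w'(\mY)$. The first and third observations now give
\[\prod_jm_{Y_j}^{\nu_j}(w')=O\Big(2^{E|P|}\prod_jm_{Y_j}^{\nu_j}(1)\Big),\]
uniformly in the $\nu_j$. This is (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:uniform}]
The lower bounds follow from \eqref{e:lower} and $\rho(X)\ge\phi$.

For the upper bounds, describe a neighborhood of the Humphries curves by a chord diagram, as in \cite[\S2.3]{LP}. Take a disk with a base point on its boundary, and draw chords whose endpoints occur, starting from the base point, in the order
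\[1,\ 2,\ 1,\ 3,\ 2,\ 0,\ 4,\ 0,\ 3,\ 5,\ 4,\ 6,\ 5,\ \dots,\ 2g,\ 2g-1,\ 2g.\]
Attach a band to the ends of each chord, so that chord $j$ closes up to the curve $c_j$. For $g=1$ only chords $1$ and $2$ are present, and we ignore everything below that refers to the others. Let $y_j$ be the loop that runs straight to the first endpoint of chord $j$, over the band, and straight back. For $p\le1$ these loops generate $\pi_1(S)$.

Let $\eps=\pm1$. With a suitable sign convention, $T_{c_j}^\eps$ multiplies $y_l$ on the left by $y_j^\eps$ if the first endpoint of chord $l$ lies between the endpoints of chord $j$. It multiplies $y_l$ on the right by $y_j^{-\eps}$ if the second endpoint does. Replace $y_0$ by $y'=y_2y_0$, and take $\mY=\{y',y_1,\dots,y_{2g}\}$. For $j\ge1$, the twist $T_{c_j}^\eps$ acts by
\[y_{j-1}\mapsto y_{j-1}y_j^{-\eps}\ \ (j\ge2),\qquad y_{j+1}\mapsto y_j^\eps y_{j+1}\ \ (j<2g).\]
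The only other changes to $\mY$ are
\[
\begin{array}{ll}
T_{c_1}^\eps:\ y'\mapsto y_1^\eps y',\qquad & T_{c_3}^\eps:\ y'\mapsto y'y_3^{-\eps},\\[3pt]
T_{c_4}^\eps:\ y'\mapsto y'y_4^{-\eps},\qquad & T_{c_0}^\eps:\ y_4\mapsto(y_2^{-1}y')^\eps y_4.
\end{array}
\]
Every excess is at most $3$, so Proposition \ref{p:excess} gives $C(X)\le2^{3/2}$.

For $p\ge2$, place the punctures $P_p,\dots,P_1$ in a row inside the disk, between the base point and the first endpoint of chord $1$. Add to $\mY$ the loops $q_j$ about them, oriented so that $q_1y_1$ represents $c_1'$. The Humphries twists fix the $q_j$. The half-twists act on the $q_j$ by Artin's formulas and fix the other generators, so they have excess at most $2$. The twist $T_{c_1'}^\eps$ conjugates $q_1$ and $y_1$ by $(q_1y_1)^\eps$, giving words of lengths $3$ and $5$ in some order. It also multiplies $y_2$ and $y'$ on the left by $(q_1y_1)^\eps$. Its excess is at most $10$, so $C(X)\le2^5$.
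\end{proof}

\section{Optimality of the exponent}\label{s:sharp}

We finish the proof of Theorem \ref{t:general}. Let $S$ be closed of genus $g\ge2$. Let $\tau$ be a rotation of order $g$ that permutes disjoint one-holed tori by $\tau Y_j=Y_{j+1}$, with indices modulo $g$. Choose a nonperipheral curve $\alpha_1\subset Y_1$ and a mapping class $h_1$ supported on $Y_1$ that is pseudo-Anosov there, with dilatation $\lambda$. Let $\alpha_j$ and $h_j$ be their translates to $Y_j$. Fix a generating set $X_0$, and for $L\ge2$ put
\[X_L=X_0\cup\{\tau,\,T_{\alpha_2}\}\cup\{h_1^{t_1}\cdots h_g^{t_g}:|t_j|\le L\}.\]
Take $\mu$ to contain the curves $\del Y_j$ in its base. By \eqref{e:product}, every $x\in X_L$ satisfies $\delta(\mu,x\mu)\le L\log\lambda+O(\log L)$, with constants independent of $L$. Hence
\begin{equation}\label{e:rhoL}
\log\rho(X_L)\le L\log\lambda+O(\log L).
\end{equation}

Regard the indices as points of the circle $\mathbb R/g\bZ$. Let $\theta=1$ if $g$ is even and $\theta=3/2$ if $g$ is odd, so that the point opposite $\theta$ is an integer. For even $m>0$, let $e_j$ be $Lm$ times the distance from $j$ to $\theta$. Then $e_1+e_2=Lm$, and $e_j-e_{j-1}=\pm Lm$ for $j\ne2$. The largest $e_j$ is $Lmg/2$. Put
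\[w=\prod_jh_j^{e_j},\qquad f=w\,T_{\alpha_2}\tau\,w^{-1},\qquad v=\prod_{j\ne2}h_j^{(e_j-e_{j-1})/m}.\]
Since $v$ commutes with $h_2$ and $T_{\alpha_2}$,
\[f=v^m\,h_2^{e_2}\,T_{\alpha_2}\,h_2^{-e_1}\,\tau=(vh_2^L)^{e_2/L}\ T_{\alpha_2}\ (vh_2^{-L})^{e_1/L}\ \tau.\]
So $f$ has word length at most $m+2$ in $X_L$. On the other hand, $(T_{\alpha_2}\tau)^g$ is the product of the twists about all the $\alpha_j$. Thus $\sigma(f)$ consists of the curves $h_j^{e_j}\alpha_j$, and its length is at least a constant times $\lambda^{Lmg/2}$. Letting $m\to\infty$ gives
\[\log C(X_L)\ge\frac g2\,L\log\lambda.\]
By \eqref{e:rhoL} and the upper bound already proved, $\log C(X_L)/\log\rho(X_L)\to g/2$ as $L\to\infty$.\qed

\end{document}
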